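\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The vanishing density limit]{The Vanishing Density Limit for the Regularized Variational Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every conservative solution of the nonlinear variational wave equation is a limit of globally smooth solutions of the regularized system of Grunert and Reigstad. Densities of size $\ep$ produce an error of order $\ep^{1+2/r}$ in $L^r(\R)$, $2\le r\le\infty$, and this rate is optimal. The convergence holds in the energy space at every time, and the densities absorb exactly the singular part of the energy. We also show that the solution operator is weakly continuous.
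\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the nonlinear variational wave equation
\begin{equation}\label{nvw}
u_{tt}-c(u)(c(u)u_x)_x=0,\qquad u|_{t=0}=u_0,\quad u_t|_{t=0}=u_1,
\end{equation}
which goes back to Saxton's work on liquid crystals \cite{Sax}. Smooth solutions can break down \cite{GHZ}. They may then be continued as dissipative solutions, see e.g.\ \cite{BH}, or as conservative ones \cite{BZ,HR}. Uniqueness of the latter is proved in \cite{BCZ}.

Grunert and Reigstad \cite{GR} embedded \eqref{nvw} in the system
\begin{equation}\label{sys}
\begin{gathered}
u_{tt}-c(u)(c(u)u_x)_x=-\frac{c'(u)}4(\rho^2+\sigma^2),\\
\rho_t-(c(u)\rho)_x=0,\qquad \sigma_t+(c(u)\sigma)_x=0.
\end{gathered}
\end{equation}
Our standing hypothesis on the wave speed is theirs:
\begin{equation}\label{c}
c\in C^2(\R),\qquad \kappa^{-1}\le c\le\kappa,\qquad |c'|\le k_1,\qquad |c''|\le k_2.
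\end{equation}
With $R=u_t+c(u)u_x$ and $S=u_t-c(u)u_x$, the energy moving to the left and to the right is described by two measures $\mu$ and $\nu$, where
\begin{equation}\label{ac}
\mu_{\rm ac}=\tfrac14\big(R^2+c(u)\rho^2\big)\,dx,\qquad \nu_{\rm ac}=\tfrac14\big(S^2+c(u)\sigma^2\big)\,dx.
\end{equation}
The singular parts $\mu_{\rm sing}$ and $\nu_{\rm sing}$ record concentrated energy.

Positive densities $\rho$ and $\sigma$ prevent blow-up, so \eqref{sys} can be used to approximate \eqref{nvw} by smooth solutions. The main result of \cite{GR}, Theorem~7.3, does this locally. It assumes that the data are smooth on an interval $[x_l,x_r]$, that the approximating data converge strongly there, and that the energies to the left of $x_l$ and of $x_r$ are matched exactly. It concludes that $u^n(\tau)\to u(\tau)$ uniformly and $\rho^n(\tau),\sigma^n(\tau)\to0$ in $L^1$ on $[x_l+\kappa\tau,x_r-\kappa\tau]$, with no rate.

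Our main result, Theorem~\ref{thm:main}, is global and covers all data of finite energy, including singular measures. For smooth $c$, every conservative solution $u$ of \eqref{nvw} is approximated by solutions $(u^\ep,\rho^\ep,\sigma^\ep)\in C^\infty(\R^2)$ of \eqref{sys}, with densities of order $\ep$, such that
\begin{equation}\label{rate}
\sup_{|\tau|\le T}\|u^\ep(\tau)-u(\tau)\|_{L^r(\R)}\le C_T\,\ep^{1+2/r},\qquad 2\le r\le\infty.
\end{equation}
Moreover, at \emph{every} time, including those at which energy concentrates,
\begin{equation}\label{strong}
\begin{gathered}
(u^\ep,u^\ep_t)\to(u,u_t)\quad\text{in }H^1(\R)\times L^2(\R),\\
\tfrac14c(u^\ep)(\rho^\ep)^2dx\wto\mu_{\rm sing},\qquad \tfrac14c(u^\ep)(\sigma^\ep)^2dx\wto\nu_{\rm sing}.
\end{gathered}
\end{equation}
If the initial energy is not concentrated, then \eqref{rate} and \eqref{strong} hold for the plain choice $(u_0,u_1,\ep\bar\rho,\ep\bar\sigma)$ of data, with any positive $\bar\rho,\bar\sigma\in L^2(\R)$. Theorem~\ref{thm:sharp} shows that for every nonconstant $c$ the exponent in \eqref{rate} is optimal, already for data in $C_c^\infty(\R)$, and that \eqref{strong} is in general not uniform in time.

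Two further results concern arbitrary data. By Theorem~\ref{thm:weak}, weak convergence of the data and of their energy measures is sufficient for convergence of the solutions. For bounded energies it is also necessary if $c'$ has no zeros. As a consequence, \eqref{sys} is exactly the closure of \eqref{nvw} under locally uniform limits (Corollary~\ref{cor:closure}). Theorem~\ref{thm:lip} bounds the $L^2$ distance of two solutions linearly by an explicit weak distance between their data. Its local form contains the convergence statement of \cite[Theorem~7.3]{GR}.

Approximating conservative solutions by adding a small density is an idea of Grunert, Holden, and Raynaud \cite{GHR} for the Camassa--Holm equation. It was extended to singular energy measures, by mollification, in \cite{GGH}. For \eqref{nvw}, locally uniform convergence of solutions whose data converge strongly is due to Bressan and Zheng \cite{BZ}. Bressan and Chen \cite{BC} constructed a Finsler metric in which the flow of \eqref{nvw} is Lipschitz, and bounded it by the sum of the $H^1\times L^2$ and $W^{1,1}\times L^1$ distances. For the unidirectional asymptotic equations, continuity under weak convergence of the energy measure is proved in \cite{BZZ}, and the persistence of oscillations is studied in \cite{ZZ}.

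We take the construction of the solutions from \cite{GR}, and ``solution'' always means the one constructed there. Our main tool is Lemma~\ref{lem:stab}, which bounds the difference of two Lagrangian solutions by \emph{primitives} of the difference of their data. It rests on an integration by parts that is familiar from compensated compactness \cite{Tar} and from differential equations driven by paths of bounded variation \cite[Chapter~3]{FV}. It shows that densities of size $\ep$ perturb the Lagrangian solution only by $O(\ep^2)$. This gap between $\ep$ and $\ep^2$ is what yields \eqref{strong}.

\section{Equivalent System}

\subsection{The Conservative Semigroup}

\begin{definition}
We write $\D$ for the set of $\xi=(u,R,S,\rho,\sigma,\mu,\nu)$ whose first five entries lie in $L^2(\R)$, with $2c(u)u_x=R-S$, and where $\mu,\nu$ are finite positive measures obeying \eqref{ac}. The energy is $E(\xi)=(\mu+\nu)(\R)$. The subset where $\rho=\sigma=0$ is $\D_0$.
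\end{definition}

For data $\xi_0\in\D$ we put $u_1=\frac12(R_0+S_0)$. We call $\xi_0$ absolutely continuous if $\mu_0$ and $\nu_0$ are, and then identify it with $(u_0,u_1,\rho_0,\sigma_0)$. The letters $C$ and $b$ denote positive constants, which may always depend on $\kappa,k_1,k_2$.

Let $h=c'/(2c)$. The Lagrangian unknown $Z=(t,x,U,J)$ is a function of $(X,Y)$ and solves
\begin{equation}\label{lag}
\begin{aligned}
t_{XY}&=-h(U)(U_Yt_X+U_Xt_Y),\\
x_{XY}&=h(U)(U_Yx_X+U_Xx_Y),\\
U_{XY}&=h(U)c(U)^{-2}(x_YJ_X+x_XJ_Y)-h(U)U_XU_Y,\\
J_{XY}&=h(U)(U_YJ_X+U_XJ_Y).
\end{aligned}
\end{equation}
We abbreviate this as $Z_{XY}=F(U)(Z_X,Z_Y)$. Here $F(U)$ is bilinear, and $F$ and $F'$ are bounded by \eqref{c}. A solution is a locally Lipschitz function such that $Z_X(X,\cdot)$ for a.e.\ $X$, and $Z_Y(\cdot,Y)$ for a.e.\ $Y$, are locally Lipschitz and satisfy \eqref{lag}. We always use these representatives, so $Z_X$ and $Z_Y$ have traces on curves. The densities are encoded in two functions $p=p(X)$ and $q=q(Y)$ through the relations
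\begin{equation}\label{rel}
\begin{gathered}
x_X=c(U)t_X,\qquad x_Y=-c(U)t_Y,\qquad x_X,x_Y,J_X,J_Y\ge0,\\
2x_XJ_X=c^2(U)U_X^2+c(U)p^2,\qquad 2x_YJ_Y=c^2(U)U_Y^2+c(U)q^2.
\end{gathered}
\end{equation}

The next theorem collects what we need from \cite[Definitions 3.4, 3.7, and 5.2, Lemmas 5.8 and 5.9, Theorems 4.15, 6.1, and 6.2]{GR}. The construction is symmetric under time reversal. On $\D_0$ it gives the conservative solutions of \eqref{nvw} from \cite{HR}.

\begin{theorem}[\cite{GR}]\label{thm:GR}
To each $\xi_0\in\D$ there correspond a solution $Z$ of \eqref{lag} on $\R^2$, functions $p,q$ satisfying \eqref{rel}, and states $\xi(\tau)\in\D$, $\tau\in\R$, with $\xi(0)=\xi_0$, such that the following hold.
\begin{enumerate}
\item[(i)] $u(t(X,Y),x(X,Y))=U(X,Y)$.
\item[(ii)] The set $\{t=\tau\}$ contains a Lipschitz curve $\Gamma_\tau$ along which $X$, $Y$, and $x$ are nondecreasing and onto $\R$. On $\Gamma_\tau$, $x$ is a Lipschitz function $x_\tau$ of $X$, and for a.e.\ $X$,
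\begin{equation}\label{rep}
\begin{gathered}
x_\tau'=2x_X,\qquad R(\tau,x_\tau)x_X=c(U)U_X,\qquad \rho(\tau,x_\tau)x_X=p,\\
\mu(\tau)=(x_\tau)_\#(J_X\,dX).
\end{gathered}
\end{equation}
The same holds with $(Y,-S,\sigma,q,\nu)$ in place of $(X,R,\rho,p,\mu)$.
\item[(iii)] On $\Gamma_0$ we have $x=x_1(X)=x_2(Y)$, $J_X=1-x_1'(X)$, and $J_Y=1-x_2'(Y)$. Here $x_1(X)=\sup\{z\mid z+\mu_0((-\infty,z))<X\}$, and $x_2$ is defined likewise from $\nu_0$.
\item[(iv)] $E(\xi(\tau))=E(\xi_0)$. For $t\ne0$, in the sense of distributions, $R=u_t+c(u)u_x$, $S=u_t-c(u)u_x$, the last two equations in \eqref{sys} hold, and
\begin{align}
(R+S)_t-(c(u)(R-S))_x-2h(u)RS&=-4h(u)(\mu+\nu),\label{weak1}\\
(\mu+\nu)_t-(c(u)(\mu-\nu))_x&=0.\label{weak2}
\end{align}
\end{enumerate}
\end{theorem}

\subsection{Parametrizations of the Initial Data}

To compare two solutions we put both sets of data on the diagonal $X=Y$. This requires changes of labels that need not be invertible.

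\begin{definition}
A parametrization of $\xi_0\in\D$ is a triple $(y,m,n)$, where $y:\R\to\R$ is Lipschitz, nondecreasing, and onto, $m,n\ge0$, and
\[
y'+m+n\le2,\qquad y_\#(m\,ds)=\mu_0,\qquad y_\#(n\,ds)=\nu_0.
\]
\end{definition}

Each finite measure $\lambda\ge\mu_0+\nu_0$ generates a parametrization. Put $y(s)=\sup\{z\mid z+\lambda((-\infty,z))<s\}$, so that $y_\#ds=dx+\lambda$ and $|y(s)-s|\le\lambda(\R)$. Let $m$ and $n$ be the densities of $\mu_0$ and $\nu_0$ with respect to $dx+\lambda$, composed with $y$. Then $y'+m+n\le1$. Equality holds for $\lambda=\mu_0+\nu_0$, and we call this parametrization \emph{standard}.

A \emph{level function} at time $\tau$ is a nondecreasing $Y_\tau:\R\to\R$ with $t(X,Y_\tau(X))=\tau$. From now on we formulate statements for the family $(X,R,\rho,p,\mu)$ only, since the other one is symmetric.

\begin{lemma}\label{lem:par}
For every parametrization of $\xi_0$ there is a solution $(Z,p,q)$ of \eqref{lag} and \eqref{rel} on $\R^2$ such that $u(t,x)=U$ and, at $X=Y=s$,
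\begin{equation}\label{diag}
\begin{gathered}
(t,x,U)=(0,y,u_0),\qquad p=\tfrac12y'\rho_0,\qquad q=\tfrac12y'\sigma_0,\\
Z_X=\Big(\frac{y'}{2c},\frac{y'}2,\frac{y'R_0}{2c},m\Big),\qquad
Z_Y=\Big(-\frac{y'}{2c},\frac{y'}2,-\frac{y'S_0}{2c},n\Big).
\end{gathered}
\end{equation}
Here $c=c(u_0)$, and Eulerian functions are evaluated at $y(s)$. It satisfies
\begin{equation}\label{speed}
|x(X,Y)-y(X)|\le\kappa|t(X,Y)|,\qquad |x(X,Y)-y(Y)|\le\kappa|t(X,Y)|.
\end{equation}
Level functions exist for every $\tau$. For each of them, $x_\tau(X)=x(X,Y_\tau(X))$ is onto, and \eqref{rep} holds with the Lagrangian quantities evaluated at $(X,Y_\tau(X))$.
\end{lemma}

\begin{proof}
Let $(Z^\circ,p^\circ,q^\circ)$ be the solution in Theorem~\ref{thm:GR}.

\textbf{Step 1.} Fix $\tau$. By \eqref{rel}, $x^\circ(X,\cdot)$ is constant on the interval $\{Y\mid t^\circ(X,Y)=\tau\}$. We claim that for a.e.\ $X$ so is $Z^\circ_X(X,\cdot)$. For rational $Y'<Y''$, the set of $X$ with $t^\circ(X,Y')=t^\circ(X,Y'')=\tau$ is an interval. If it has positive length, then $t^\circ$ is constant on a rectangle. There the first derivatives of $t^\circ$, $x^\circ$, and $U^\circ$ vanish by \eqref{rel}, and hence $Z^\circ_{XY}=0$. Thus $Z^\circ_X(X,Y')=Z^\circ_X(X,Y'')$ for a.e.\ such $X$, and the claim follows by continuity in $Y$.

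\textbf{Step 2.} Let $f=y+\int_{-\infty}^sm$ and $g=y+\int_{-\infty}^sn$, and define
\[
Z(X,Y)=Z^\circ(f(X),g(Y)),\qquad p=f'\,p^\circ(f),\qquad q=g'\,q^\circ(g).
\]
Recall that $f'=0$ a.e.\ on the preimage under $f$ of a null set. The chain rule and the bilinearity of $F$ therefore give \eqref{lag} and \eqref{rel}. By Step~1 and a change of variables, \eqref{rep} holds for every level function of $Z$.

Since $\mu_0((-\infty,y(s)))\le\int_{-\infty}^sm\le\mu_0((-\infty,y(s)])$, we have $x_1(f(s))=y(s)$. Likewise $x_2(g(s))=y(s)$. The lower left and upper right corners of the rectangle $x_1^{-1}(y(s))\times x_2^{-1}(y(s))$ lie on $\Gamma_0$. By monotonicity $x^\circ=y(s)$ on this rectangle, and so $t^\circ=0$ on it. Hence $t(s,s)=0$ and $x(s,s)=y(s)$. Now \eqref{diag} follows from \eqref{rep} with $Y_0(X)=X$, together with $J_X(s,s)=f'(1-x_1'(f))=m$.

Integrating the first two relations in \eqref{rel} from the diagonal gives \eqref{speed}. Consequently $t(X,\cdot)$ is onto, and $\min\{Y\mid t(X,Y)=\tau\}$ is a level function.
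\end{proof}

By \eqref{rel} and \eqref{rep}, $\mu(\tau)$ is absolutely continuous if $p\ne0$ a.e. The set $\D_0$ is invariant, and for every interval $\I$,
\begin{equation}\label{mass}
\int_\I|\rho(\tau)|\,dx=2\int_{x_\tau^{-1}(\I)}|p|\,dX\le\int_{\I+[-\kappa|\tau|,\kappa|\tau|]}|\rho_0|\,dx.
\end{equation}

\section{Stability for the Equivalent System}

For a solution $Z$, define the matrices $P$ and $\Phi$ by
\[
P=F(U)(\,\cdot\,,Z_Y),\qquad \Phi_Y=P\Phi,\qquad \Phi(X,X)=\mathrm{Id}.
\]
Then, for a.e.\ $X$ and all $Y$,
\begin{equation}\label{prop}
Z_X(X,Y)=\Phi(X,Y)Z_X(X,X).
\end{equation}

\begin{lemma}\label{lem:apriori}
Let $Z$ be as in Lemma~\ref{lem:par} and let $I$ be a compact interval. Then $|\Phi|+|Z_X|+|Z_Y|\le C$ on $I^2$, where $C$ depends only on $|I|$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $|P|\le C|Z_Y|\le C(x_Y+J_Y)$. The function $x+J$ is nondecreasing in both variables, and its derivative along the diagonal is $y'+m+n\le2$. Hence $\int_I|P(X,Y)|\,dY\le C|I|$ for $X\in I$. Gronwall's inequality bounds $\Phi$, and \eqref{prop} bounds $Z_X$. The bound on $Z_Y$ is symmetric.
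\end{proof}

For two solutions $Z$ and $\tilde Z$ we write $W=Z-\tilde Z$ and
\[
\delta(I)=\sup_{s\in I}|U-\tilde U|(s,s)+\sup_{I'\subset I}\Big(\Big|\int_{I'}W_X(s,s)\,ds\Big|+\Big|\int_{I'}W_Y(s,s)\,ds\Big|\Big),
\]
where $I'$ runs over the subintervals of $I$. This quantity is monotone and subadditive in $I$.

\begin{lemma}\label{lem:stab}
Let $Z$ and $\tilde Z$ solve \eqref{lag} on $I^2$, with first derivatives bounded by $M$, and let $a\in I$. Then
\[
|W-W(a,a)|+|\Phi-\tilde\Phi|\le C\delta(I)\quad\text{on }I^2,
\]
where $C$ depends only on $M$ and $|I|$.
\end{lemma}

\begin{proof}
Put $\delta=\delta(I)$ and $D=W-W(a,a)$. Then $|D|\le\delta$ on the diagonal, and $|U-\tilde U|\le|D|+\delta$ everywhere. We have
\[
D_{XY}=G+AD_X+BD_Y,
\]
where
\[
G=(F(U)-F(\tilde U))(Z_X,Z_Y),\qquad A=F(\tilde U)(\,\cdot\,,Z_Y),\qquad B=F(\tilde U)(\tilde Z_X,\,\cdot\,).
\]
Here $|G|\le C(|D|+\delta)$. The matrices $A$ and $B$ are bounded, and by \eqref{lag} so are $A_X$ and $B_Y$.

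Let $X\ge Y$, the other case being symmetric, and let $\mathcal T=\{(X',Y')\mid Y<Y'<X'<X\}$. Then
\[
D(X,Y)=D(Y,Y)+\int_Y^XW_X(s,s)\,ds-\iint_{\mathcal T}D_{XY}.
\]
Integration by parts yields
\begin{align*}
\iint_{\mathcal T}AD_X&=\int_Y^X\big[(AD)(X,s)-(AD)(s,s)\big]\,ds-\iint_{\mathcal T}A_XD,\\
\iint_{\mathcal T}BD_Y&=\int_Y^X\big[(BD)(s,s)-(BD)(s,Y)\big]\,ds-\iint_{\mathcal T}B_YD.
\end{align*}
No derivative of $D$ is left. If $\psi(\ell)$ is the maximum of $|D|$ over $I^2\cap\{|X-Y|\le\ell\}$, we obtain $\psi(\ell)\le C\delta+C\int_0^\ell\psi$. Hence $|D|\le C\delta$.

Next, for fixed $X$,
\[
(\Phi-\tilde\Phi)_Y=P(\Phi-\tilde\Phi)+(F(U)-F(\tilde U))(\tilde\Phi,Z_Y)+F(\tilde U)(\tilde\Phi,D_Y).
\]
The second term on the right is $O(\delta)$. Since $\tilde U$ and $\tilde\Phi$ are Lipschitz in $Y$, an integration by parts shows that the integral of the third term over any interval is $O(\delta)$. Gronwall's inequality finishes the proof.
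\end{proof}

For two solutions given by Lemma~\ref{lem:par} we conclude that on $I^2$, with $C$ depending only on $|I|$,
\begin{equation}\label{stab}
\begin{aligned}
|t-\tilde t|+|U-\tilde U|+|\Phi-\tilde\Phi|&\le C\delta(I),\\
|x-\tilde x|&\le C\delta(I)+\|y-\tilde y\|_{L^\infty(I)},\\
|Z_X-\tilde Z_X|(X,Y)&\le C\delta(I)+C|W_X(X,X)|.
\end{aligned}
\end{equation}

\section{Stability in Eulerian Coordinates}

\subsection{Weak Continuity}

\begin{definition}
We write $\xi^j\wto\xi$ in $\D$ if $u^j\to u$ locally uniformly, $R^j\wto R$ and $S^j\wto S$ weakly in $L^2_{\rm loc}(\R)$, and $\mu^j\to\mu$ and $\nu^j\to\nu$ vaguely, that is, against $C_c(\R)$.
\end{definition}

Nothing is required of $\rho^j$ and $\sigma^j$. Below, $\delta^j$ denotes $\delta$ for the pair $Z^j,Z$.

\begin{lemma}\label{lem:conv}
Let $\xi_0^j$ and $\xi_0$ have parametrizations such that $y^j\to y$ locally uniformly and $\delta^j(I)\to0$ for every compact interval $I$. If $\tau_j\to\tau$, then $\xi^j(\tau_j)\wto\xi(\tau)$. Moreover, any level functions $Y^j$ of $Z^j$ at the times $\tau_j$ are locally uniformly bounded, and a subsequence converges pointwise to a level function $Y_\tau$ of $Z$.
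\end{lemma}

\begin{proof}
By \eqref{stab}, $(t^j,x^j,U^j,\Phi^j)\to(t,x,U,\Phi)$ locally uniformly. By \eqref{speed}, $|y^j(Y^j(X))-y^j(X)|\le2\kappa|\tau_j|$, so the $Y^j$ are locally uniformly bounded. Helly's theorem gives the subsequence, and its limit is a level function. It suffices to prove the first assertion along such subsequences.

Let $\phi\in C_c(\R)$. By \eqref{speed} the functions $\phi(x^j_{\tau_j})$ are supported in a fixed interval. By dominated convergence,
\[
\phi(x^j_{\tau_j}(X))\Phi^j(X,Y^j(X))\to\phi(x_\tau(X))\Phi(X,Y_\tau(X))\quad\text{in }L^1(\R).
\]
The same is true with an additional factor $c(U^j(X,Y^j(X)))$. The functions $Z^j_X(X,X)$ are bounded and their primitives converge, so they converge weak-star in $L^\infty(\R)$. By \eqref{prop} we can thus pass to the limit in
\[
\int\phi\,d\mu^j(\tau_j)=\int\phi(x^j_{\tau_j})J^j_X\,dX,\qquad \int\phi R^j(\tau_j)\,dx=2\int\phi(x^j_{\tau_j})c(U^j)U^j_X\,dX.
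\]
The first limit also bounds $R^j(\tau_j)$ in $L^2_{\rm loc}(\R)$.

Finally let $z_j\to z$, and choose $X_j$ with $x^j_{\tau_j}(X_j)=z_j$. The points $(X_j,Y^j(X_j))$ are bounded, and $(t,x)$ maps each of their limit points to $(\tau,z)$. Hence $u^j(\tau_j,z_j)\to u(\tau,z)$, which gives locally uniform convergence.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $\xi_0^j,\xi_0\in\D$.
\begin{enumerate}
\item[(i)] If $\xi^j_0\wto\xi_0$ and $\tau_j\to\tau$, then $\xi^j(\tau_j)\wto\xi(\tau)$. In particular $u^j\to u$ locally uniformly on $\R^2$. If $\xi_0\in\D_0$, then also $\rho^j,\sigma^j\to0$ in $L^1_{\rm loc}(\R)$, uniformly for bounded times.
\item[(ii)] Assume that $c'$ has no zeros and that $E(\xi_0^j)$ is bounded. If $u^j\to u$ locally uniformly on $\R^2$, then $\xi_0^j\wto\xi_0$.
\end{enumerate}
\end{theorem}

Some condition on $c'$ is needed in (ii), because for constant $c$ the densities have no influence on $u$.

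\begin{proof}
It suffices to argue along subsequences.

\textbf{Step 1.} We prove (i). Take the standard parametrizations, translated in $s$ so that $y^j(0)=0$. The measures $y^j_\#ds=dx+\mu_0^j+\nu_0^j$ are uniformly bounded on compact sets. Hence $|y^j(s)|\to\infty$ as $|s|\to\infty$, uniformly in $j$. Along a subsequence, $y^j\to y$ locally uniformly and $(m^j,n^j)\to(m,n)$ weak-star in $L^\infty(\R)$. The push-forward identities pass to the limit, so $(y,m,n)$ is a parametrization of $\xi_0$.

On the diagonal, $U^j=u_0^j(y^j)\to u_0(y)$ locally uniformly. By \eqref{diag},
\begin{equation}\label{prim}
\int_a^{a'}Z^j_X(s,s)\,ds=\bigg(\int_{y^j(a)}^{y^j(a')}\Big(\frac1{2c(u_0^j)},\frac12,\frac{R_0^j}{2c(u^j_0)}\Big)dx,\ \int_a^{a'}m^j\,ds\bigg).
\end{equation}
This converges to the corresponding expression for $Z$. The convergence is locally uniform in $a$ and $a'$, since the integrands are uniformly bounded. Thus $\delta^j(I)\to0$, and Lemma~\ref{lem:conv} applies.

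Let $\xi_0\in\D_0$, and let $\hat\rho$ be a weak $L^2_{\rm loc}$ limit point of $|\rho_0^j|$. Lower semicontinuity gives $\frac14(R_0^2+c(u_0)\hat\rho^2)\,dx\le\mu_0$, so $\hat\rho=0$ by \eqref{ac}. Hence $\rho_0^j\to0$ in $L^1_{\rm loc}(\R)$, and \eqref{mass} extends this to other times.

\textbf{Step 2.} We prove (ii). Along a subsequence, $(R_0^j,S_0^j,\mu_0^j,\nu_0^j)$ has a weak limit $(\hat R_0,\hat S_0,\hat\mu_0,\hat\nu_0)$. It satisfies $\hat\mu_0\ge\frac14\hat R_0^2\,dx$ and $\hat\nu_0\ge\frac14\hat S_0^2\,dx$. Defining $\hat\rho_0,\hat\sigma_0\ge0$ by \eqref{ac}, we obtain $\hat\xi_0\in\D$ with $\xi_0^j\wto\hat\xi_0$.

By (i), $\hat u=u$, and hence $\hat R=R$ and $\hat S=S$ for $t>0$. Since $h\ne0$, \eqref{weak1} gives $\hat\mu+\hat\nu=\mu+\nu$. Then \eqref{weak2} gives
\[
\big(c(u)(\hat\mu-\hat\nu-\mu+\nu)\big)_x=0.
\]
By (i), applied to constant sequences, all these quantities are weakly continuous in time. The identities therefore hold at $t=0$. A finite measure on $\R$ with zero derivative vanishes, so $\hat\mu_0=\mu_0$ and $\hat\nu_0=\nu_0$.
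\end{proof}

\begin{corollary}\label{cor:closure}
A function $u$ is the first component of a solution of \eqref{sys} with data in $\D$ if and only if it is a locally uniform limit of conservative solutions of \eqref{nvw} whose data are bounded in $H^1(\R)\times L^2(\R)$.
\end{corollary}

\begin{proof}
Sufficiency follows from the compactness argument in Step~2 above and Theorem~\ref{thm:weak}(i). For necessity, we must approximate $\xi_0\in\D$ weakly by a bounded sequence of absolutely continuous elements of $\D_0$. By density and a diagonal argument, we may assume that $u_0,u_1\in C_c^\infty(\R)$ and
\[
\mu_0=(\tfrac14R_0^2+f^2)\,dx,\qquad \nu_0=(\tfrac14S_0^2+g^2)\,dx,\qquad f,g\in C_c^\infty(\R).
\]
Set
\[
u_0^j=u_0+\frac{\sqrt2(f-g)}{j\,c(u_0)}\sin jx,\qquad u_1^j=u_1+\sqrt2(f+g)\cos jx.
\]
Then $R_0^j=R_0+\sqrt8f\cos jx+O(1/j)$ and $S_0^j=S_0+\sqrt8g\cos jx+O(1/j)$. Therefore $(u_0^j,u_1^j,0,0)\wto\xi_0$.
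\end{proof}

\subsection{A Lipschitz Estimate}

We first localize the usual H\"older estimate for $u$, cf.\ \cite[Section~2]{GG}.

\begin{lemma}\label{lem:osc}
If $|\tau'-\tau|\le\ell$ and $|z'-z|\le\ell$, then
\[
|u(\tau',z')-u(\tau,z)|^2\le C\ell\,(\mu+\nu)(\tau)\big([z-C\ell,z+C\ell]\big).
\]
\end{lemma}

\begin{proof}
We use the solution in Theorem~\ref{thm:GR}. Let $(t,x)(X,Y)=(\tau',z')$, and pick points $(X,Y_1)$ and $(X_1,Y)$ on $\Gamma_\tau$. By \eqref{rel}, the values of $x$ at these two points are within $\kappa\ell$ of $z'$. If $\tau'=\tau$, only the last sentence of the proof is needed. Otherwise, monotonicity shows that $J(X,Y)$ lies between $J(X,Y_1)$ and $J(X_1,Y)$. By \eqref{rep}, these two values differ by at most
\[
N=(\mu+\nu)(\tau)\big([z-(1+\kappa)\ell,z+(1+\kappa)\ell]\big).
\]
Since $|U_Y|\le\kappa\sqrt{2x_YJ_Y}$, the Cauchy--Schwarz inequality gives $|U(X,Y)-U(X,Y_1)|^2\le C\ell N$. It also gives $|u(\tau,x(X,Y_1))-u(\tau,z)|^2\le C\ell N$, because $u_x^2\,dx\le C(\mu+\nu)$.
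\end{proof}

\begin{lemma}\label{lem:L2}
Let $\xi_0$ and $\tilde\xi_0$ be parametrized, and let $E(\xi_0)$, $E(\tilde\xi_0)$, and $\sup_s|\tilde y(s)-s|$ be at most $M$. Put
\[
\Delta=\|y-\tilde y\|_{L^\infty(\R)}+\Big(\sum_{k\in\mathbb Z}\delta([k,k+1])^2\Big)^{1/2}.
\]
Then $\|u(\tau)-\tilde u(\tau)\|_{L^r(\R)}\le C\Delta^{\frac12+\frac1r}$ for $|\tau|\le T$ and $2\le r\le\infty$, where $C$ depends only on $M$ and $T$.
\end{lemma}

\begin{proof}
Given $(\tau,z)$, choose $(X,Y)$ with $(\tilde t,\tilde x)(X,Y)=(\tau,z)$. Let $I$ be a compact interval containing $\tilde y^{-1}([z-\kappa|\tau|,z+\kappa|\tau|])$. By \eqref{speed}, $(X,Y)\in I^2$. Now $\tilde u(\tau,z)=\tilde U(X,Y)$, while $U(X,Y)$ is the value of $u$ at $(t,x)(X,Y)$. So \eqref{stab} and Lemma~\ref{lem:osc} yield
\begin{equation}\label{point}
|u-\tilde u|^2(\tau,z)\le C\delta(I)^2+C\ell\,(\mu+\nu)(\tau)\big([z-C\ell,z+C\ell]\big)
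\end{equation}
for every $\ell\ge C\delta(I)+\|y-\tilde y\|_{L^\infty(I)}$, with $C$ depending only on $|I|$.

We take $I=I_z=[z-\kappa T-M,z+\kappa T+M]$ and $\ell=C\Delta$, and integrate in $z$. By subadditivity, $\int\delta(I_z)^2dz\le C\Delta^2$. By Fubini's theorem, the last term in \eqref{point} contributes at most $C\ell^2E(\xi_0)$. This proves the case $r=2$. The other cases follow from
\[
\|v\|_{L^r}\le\|v\|_{L^2}^{\frac12+\frac1r}\|v_x\|_{L^2}^{\frac12-\frac1r}
\]
and the conservation of energy.
\end{proof}

For two data and a compact interval $\I$, let
\[
d_\I=\|u_0-\tilde u_0\|_{L^\infty(\I)}+\sup_{\I'\subset\I}\Big(\Big|\int_{\I'}(u_1-\tilde u_1)\,dx\Big|+|(\mu_0-\tilde\mu_0)(\I')|+|(\nu_0-\tilde\nu_0)(\I')|\Big).
\]
The supremum is over all subintervals, including points. Put $d=(\sum_{k\in\mathbb Z}d_{[k,k+1]}^2)^{1/2}$. For absolutely continuous data with bounded energy, the Sobolev and Cauchy--Schwarz inequalities give
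\begin{equation}\label{dstrong}
d\le C\big(\|u_0-\tilde u_0\|_{H^1}+\|u_1-\tilde u_1\|_{L^2}+\|\rho_0^2-\tilde\rho_0^2\|_{L^1}+\|\sigma_0^2-\tilde\sigma_0^2\|_{L^1}\big).
\end{equation}

\begin{theorem}\label{thm:lip}
Let $\xi_0,\tilde\xi_0\in\D$.
\begin{enumerate}
\item[(i)] For $|\tau|\le T$ and $2\le r\le\infty$,
\[
\|u(\tau)-\tilde u(\tau)\|_{L^r(\R)}\le Cd^{\frac12+\frac1r},
\]
where $C$ depends only on $T$ and a bound on the two energies.
\item[(ii)] If $[z-\kappa|\tau|,z+\kappa|\tau|]\subset\I$, then $|u-\tilde u|(\tau,z)\le C(d_\I+d_\I^{1/2})$. Here $C$ depends only on bounds for $|\I|$, $E(\xi_0)$, and $(\tilde\mu_0+\tilde\nu_0)(\I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the parametrizations generated by $\lambda=\mu_0+\nu_0+\tilde\mu_0+\tilde\nu_0$, so that $y=\tilde y$. We claim that $\delta(I)\le Cd_{y(I)}$, with $C$ depending only on $|I|$. We estimate the differences of the four components in \eqref{prim}. The first is at most $Cd_{y(I)}$, and the second is zero. For the third, write
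\[
\frac{R_0}{c(u_0)}-\frac{\tilde R_0}{c(\tilde u_0)}=(u_0-\tilde u_0)_x+\frac{u_1-\tilde u_1}{c(u_0)}+\tilde u_1\Big(\frac1{c(u_0)}-\frac1{c(\tilde u_0)}\Big),
\]
and integrate the middle term by parts. This gives the bound $Cd_{y(I)}$, since $u_{0,x}$ and $\tilde u_1$ have $L^1(y(I))$ norm at most $C|I|$ by \eqref{diag}. Finally, $m-\tilde m$ is constant on every interval where $y$ is. Hence $\int_a^{a'}(m-\tilde m)\,ds$ equals $(\mu_0-\tilde\mu_0)((y(a),y(a')))$ plus fractions of the masses of $\mu_0-\tilde\mu_0$ at the two endpoints. It is thus at most $3d_{y(I)}$ in modulus, and the claim is proved.

As $|y(s)-s|\le\lambda(\R)$, the claim gives $\Delta\le Cd$, and (i) follows from Lemma~\ref{lem:L2}. For (ii), apply \eqref{point} with $I=y^{-1}(\I)$, which has length $|\I|+\lambda(\I)$.
\end{proof}

Under the hypotheses of \cite[Theorem~7.3]{GR} we have $d_{[x_l,x_r]}\to0$. Its conclusions therefore follow from (ii) and \eqref{mass}, and the smoothness, positivity, and matching conditions are not needed for them.

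\section{Regularity and Approximation of Solutions}

\subsection{Global Smooth Solutions}

The mechanism in the next result is that of \cite[Theorem~7.1]{GR}. Smoothness in $x$ also follows by applying \cite[Corollary~7.2]{GR} on larger and larger intervals.

\begin{theorem}\label{thm:smooth}
Let $c\in C^\infty(\R)$. Let $\xi_0\in\D$ be absolutely continuous, with $u_0,u_1,\rho_0,\sigma_0\in C^\infty(\R)$ and $\rho_0,\sigma_0>0$. Then $(u,\rho,\sigma)$ is a $C^\infty$ solution of \eqref{sys} on $\R^2$, and $\rho,\sigma>0$.
\end{theorem}

\begin{proof}
In the standard parametrization the data \eqref{diag} are smooth, and $p,q>0$. Since $P$ is locally Lipschitz in $X$, the matrix $\Phi$ is continuous. So $Z\in C^1$ by \eqref{prop} and its analogue for $Z_Y$.

Suppose that $Z\in C^k$. Then $P\in C^{k-1}$, and $P_X\in C^{k-1}$ by \eqref{lag}. The linear equations
\[
\Phi_Y=P\Phi,\qquad (\Phi_X)_Y=P\Phi_X+P_X\Phi,\qquad \Phi_X(X,X)=-P(X,X),
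\]
show that $\Phi\in C^k$. Hence $Z_X\in C^k$, and likewise $Z_Y\in C^k$. By induction, $Z$ is smooth.

By \eqref{rel}, $x_X>0$ and $x_Y>0$. The map $(X,Y)\mapsto(t,x)$ is onto and has Jacobian $2x_Xx_Y/c(U)>0$. It is injective, because $x$ separates two points that are ordered componentwise, and $t$ separates all other pairs. So it is a diffeomorphism, and it carries the smooth functions $U$, $p/x_X$, and $q/x_Y$ to $u$, $\rho$, and $\sigma$. The measures are absolutely continuous, so Theorem~\ref{thm:GR}(iv) reduces to \eqref{sys}.
\end{proof}

\subsection{Approximation by Smooth Solutions}

We come to the main result. Its proof relies on Lemma~\ref{lem:strong}, which is established in Section~\ref{sec:conv}.

\begin{theorem}\label{thm:main}
Let $\xi_0\in\D_0$. For a family $\xi_0^\ep\in\D$, $0<\ep\le\frac12$, consider the following properties of the solutions.
\begin{itemize}
\item[(P1)] $(u^\ep,\rho^\ep,\sigma^\ep)$ is a $C^\infty$ solution of \eqref{sys} on $\R^2$, and $\rho^\ep,\sigma^\ep>0$.
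\item[(P2)] For each $T$ there is $C$ such that, for all $\ep$, $|\tau|\le T$, $2\le r\le\infty$, and $z\in\R$,
\[
\|u^\ep(\tau)-u(\tau)\|_{L^r(\R)}\le C\ep^{1+\frac2r},\qquad \int_z^{z+1}(|\rho^\ep|+|\sigma^\ep|)(\tau,x)\,dx\le C\ep.
\]
\item[(P3)] For every $\tau\in\R$, as $\ep\to0$, $u^\ep(\tau)\to u(\tau)$ in $H^1(\R)$, and $R^\ep(\tau)\to R(\tau)$ and $S^\ep(\tau)\to S(\tau)$ in $L^2(\R)$.
\item[(P4)] For every $\tau\in\R$, as $\ep\to0$, against bounded continuous functions,
\[
\tfrac14c(u^\ep)(\rho^\ep)^2(\tau)\,dx\to\mu_{\rm sing}(\tau),\qquad \tfrac14c(u^\ep)(\sigma^\ep)^2(\tau)\,dx\to\nu_{\rm sing}(\tau).
\]
\end{itemize}
\textup{(a)} If $c\in C^\infty(\R)$, there is a family with \textup{(P1)--(P4)} such that $\rho_0^\ep/\ep$ and $\sigma_0^\ep/\ep$ are bounded below by a positive constant on every compact interval.

\noindent\textup{(b)} If $\xi_0$ is absolutely continuous, then \textup{(P2)--(P4)} hold for every family $\xi_0^\ep=(u_0^\ep,u_1^\ep,\ep\bar\rho,\ep\bar\sigma)$ such that
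\begin{itemize}
\item[(A1)] $\bar\rho,\bar\sigma\in L^2(\R)$ are nonzero almost everywhere,
\item[(A2)] $\|u_0^\ep-u_0\|_{H^1}+\|u_1^\ep-u_1\|_{L^2}\le C\ep^2$.
\end{itemize}
If in addition $c$ and these data are smooth and $\bar\rho,\bar\sigma>0$, then \textup{(P1)} holds too.
\end{theorem}

\begin{proof}
Given (P2), the convergence of $u^\ep(\tau)$ in $H^1(\R)$ follows from that of $R^\ep(\tau)$ and $S^\ep(\tau)$, since $2c(u)u_x=R-S$.

\textbf{Step 1.} We prove (b). By \eqref{dstrong}, $d\le C\ep^2$. So (P2) follows from Theorem~\ref{thm:lip} and \eqref{mass}. Property (P1) is Theorem~\ref{thm:smooth}.

For (P3) and (P4), it suffices to find a suitable subsequence of any sequence $\ep_j\to0$. The initial energy densities $e_j$ converge in $L^1(\R)$ to the energy density $e$ of $\xi_0$. We may thus assume that $g=e+\sum_j|e_j-e|$ is integrable. Then $\lambda=g\,dx$ generates parametrizations of all these data, with a common $y$, and $y'=1/(1+g(y))>0$ a.e.

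By \eqref{diag} and (A2), the differences of $Z_X$ and of $Z_Y$ on the diagonal are $O(\ep_j^2)$ in $L^1_{\rm loc}$, and the difference of $U$ is uniformly $O(\ep_j^2)$. Moreover, $p^j/\ep_j=\frac12y'\bar\rho(y)$ is nonzero a.e., because $y_\#ds$ is absolutely continuous. Hence Lemma~\ref{lem:strong} applies.

\textbf{Step 2.} We construct the data for (a) by smoothing in Lagrangian coordinates. Let $(y,m,n)$ be the standard parametrization of $\xi_0$. Let $\bar U$, $V_1$, and $V_2$ be the values of $U$, $U_X$, and $U_Y$ on the diagonal. Then
\[
\bar U'=V_1+V_2,\qquad c^2(\bar U)V_1^2=y'm,\qquad c^2(\bar U)V_2^2=y'n.
\]
The functions $\bar U$, $V_1$, $V_2$, $m$, $n$, and $y'-1=-m-n$ lie in $L^2(\R)\cap L^\infty(\R)$.

Write $f_\eta$ for the convolution of $f$ with a standard mollifier supported in $[-\eta,\eta]$. Choose $\eta=\eta(\ep)\le\ep^2$ so small that $\|f_\eta-f\|_{L^2}\le\ep^2$ for each of these six functions, and that
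\begin{equation}\label{cclose}
c^2(\bar U_\eta(s))\le(1+\ep^2)\,c^2(\bar U(s'))\qquad\text{for }|s-s'|\le\eta.
\end{equation}
The latter is possible because $\bar U$ is Lipschitz. With $\omega(s)=e^{-s^2}$, set
\[
y^\ep=y_\eta+\ep^2\int_{-\infty}^s\omega,\qquad m^\ep=(1+\ep^2)m_\eta+\ep^2\omega,\qquad n^\ep=(1+\ep^2)n_\eta+\ep^2\omega.
\]
Then $y^\ep$ is a smooth diffeomorphism of $\R$, and $(y^\ep)'+m^\ep+n^\ep\le1+4\ep^2\le2$. By \eqref{cclose} and the Cauchy--Schwarz inequality, $c^2(\bar U_\eta)V_{1,\eta}^2\le(1+\ep^2)y'_\eta m_\eta$. We can therefore define a smooth $p^\ep>0$ by
\begin{equation}\label{pep}
c(\bar U_\eta)(p^\ep)^2=(y^\ep)'m^\ep-c^2(\bar U_\eta)V_{1,\eta}^2\ \ge\ \ep^2\omega\big((y^\ep)'+m_\eta\big).
\end{equation}
Define $q^\ep$ in the same way from $n^\ep$ and $V_{2,\eta}$. Now let $u_0^\ep\circ y^\ep=\bar U_\eta$ and
\[
(R_0^\ep,S_0^\ep,\rho_0^\ep,\sigma_0^\ep)\circ y^\ep=\frac2{(y^\ep)'}\big(c(\bar U_\eta)V_{1,\eta},\,-c(\bar U_\eta)V_{2,\eta},\,p^\ep,\,q^\ep\big).
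\]
Then $2c(u_0^\ep)u_{0,x}^\ep=R_0^\ep-S_0^\ep$. By \eqref{pep}, the absolutely continuous measures \eqref{ac} equal $y^\ep_\#(m^\ep ds)$ and $y^\ep_\#(n^\ep ds)$. We have obtained smooth, absolutely continuous data $\xi_0^\ep\in\D$ with parametrization $(y^\ep,m^\ep,n^\ep)$, and
\[
E(\xi_0^\ep)=(1+\ep^2)E(\xi_0)+2\sqrt\pi\,\ep^2.
\]
By \eqref{pep}, $\rho_0^\ep\circ y^\ep\ge\ep\sqrt{2\omega/\kappa}$, which is the asserted lower bound. Theorem~\ref{thm:smooth} gives (P1).

\textbf{Step 3.} By the choice of $\eta$ we have, on the diagonal,
\begin{equation}\label{close}
\|y^\ep-y\|_{L^\infty}+\|U^\ep-U\|_{H^1}+\|Z^\ep_X-Z_X\|_{L^2}+\|Z_Y^\ep-Z_Y\|_{L^2}\le C\ep^2.
\end{equation}
Hence $\Delta\le C\ep^2$, and Lemma~\ref{lem:L2} gives the first estimate in (P2). Since $y'm-c^2(\bar U)V_1^2=0$, \eqref{pep} and \eqref{close} give $\|(p^\ep)^2\|_{L^2}\le C\ep^2$. The second estimate in (P2) then follows from the equality in \eqref{mass}.

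At Lebesgue points of $y'+m$, \eqref{pep} gives $\liminf(p^\ep/\ep)^2\ge\omega(y'+m)/\kappa$. Together with \eqref{close}, this shows that Lemma~\ref{lem:strong} applies to every sequence $\ep_j\to0$. This proves (P3) and (P4).
\end{proof}

For (P3) and (P4), the proof shows that $o(\ep)$ suffices on the right-hand side of (A2).

\subsection{A Convergence Result}\label{sec:conv}

\begin{lemma}\label{lem:strong}
Let $\xi_0\in\D_0$ and $\xi_0^j\in\D$ be parametrized, and let $0<\ep_j\to0$. Assume that
\begin{itemize}
\item[(B1)] $E(\xi_0^j)\to E(\xi_0)$, and $y^j\to y$ locally uniformly,
\item[(B2)] on every compact interval of the diagonal,
\[
\|U^j-U\|_{L^\infty}+\|Z^j_X-Z_X\|_{L^1}+\|Z^j_Y-Z_Y\|_{L^1}=o(\ep_j),
\]
\item[(B3)] $p^j,q^j\ne0$ a.e., $\liminf|p^j|/\ep_j>0$ a.e.\ on $\{y'+m>0\}$, and $\liminf|q^j|/\ep_j>0$ a.e.\ on $\{y'+n>0\}$.
\end{itemize}
Then, for every $\tau$, $R^j(\tau)\to R(\tau)$ and $S^j(\tau)\to S(\tau)$ in $L^2(\R)$, and the limits in \textup{(P4)} hold.
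\end{lemma}

\begin{proof}
Fix $\tau$. By (B2), $\delta^j(I)=o(\ep_j)$ for every $I$, so $\xi^j(\tau)\wto\xi(\tau)$ by Lemma~\ref{lem:conv}. We may pass to a subsequence such that the level functions $Y^j$ converge pointwise to $Y_\tau$, and
\begin{equation}\label{ae}
|Z^j_X-Z_X|(X,X)=o(\ep_j)\qquad\text{for a.e. }X.
\end{equation}
By \eqref{stab}, $Z^j_X(X,Y^j(X))\to Z_X(X,Y_\tau(X))$ for a.e.\ $X$.

By \eqref{rep}, $R(\tau)^2dx=(x_\tau)_\#(\theta\,dX)$, where $\theta=2c^2(U)U_X^2/x_X$ at $(X,Y_\tau(X))$ if $x_X>0$ there, and $\theta=0$ otherwise. By \eqref{rel}, the corresponding function for $Z^j$ is
\begin{equation}\label{theta}
\theta^j=4J_X^j\,\frac{c(U^j)(U^j_X)^2}{c(U^j)(U^j_X)^2+(p^j)^2},
\end{equation}
evaluated at $(X,Y^j(X))$.

\textbf{Step 1.} We show that $\theta^j\to\theta$ a.e. This is clear where $x_X(X,Y_\tau(X))>0$. Where $y'+m=0$, we have $Z_X(X,\cdot)=0$ by \eqref{prop}, so $0\le\theta^j\le4J^j_X\to0$.

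There remain the $X$ with $x_X(X,Y_\tau(X))=0$ and $(y'+m)(X)>0$. These carry the singular energy. By \eqref{rel}, the function $v(Y)=(x_X+|U_X|)(X,Y)$ vanishes at $Y_\tau(X)$. By \eqref{lag} and Lemma~\ref{lem:apriori}, $|v'|\le Cv+Cx_Y$ on bounded intervals. Gronwall's inequality and \eqref{rel} give
\[
v(Y)\le C|x(X,Y)-x(X,Y_\tau(X))|\le C|t(X,Y)-\tau|.
\]
At $Y=Y^j(X)$ we have $|t-\tau|=|t-t^j|=o(\ep_j)$ by \eqref{stab}. Hence $U_X(X,Y^j(X))=o(\ep_j)$. The last line of \eqref{stab} and \eqref{ae} now show that
\[
U^j_X(X,Y^j(X))=o(\ep_j).
\]
By (B3), the quotient in \eqref{theta} tends to zero. Thus $\theta^j\to0=\theta$.

\textbf{Step 2.} The $\theta^j$ are locally uniformly bounded. By dominated convergence, $R^j(\tau)^2dx\to R(\tau)^2dx$ vaguely. The measures $(\mu^j+\nu^j)(\tau)$ converge vaguely, and their total masses converge by (B1) and the conservation of energy. They are therefore tight. It follows that $\|R^j(\tau)\|_{L^2}\to\|R(\tau)\|_{L^2}$, and weak convergence becomes strong convergence.

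Finally, $\mu^j(\tau)$ is absolutely continuous since $p^j\ne0$ a.e., and $\rho(\tau)=0$. Therefore, against bounded continuous functions,
\[
\tfrac14c(u^j)(\rho^j)^2dx=\mu^j(\tau)-\tfrac14R^j(\tau)^2dx\ \to\ \mu(\tau)-\tfrac14R(\tau)^2dx=\mu_{\rm sing}(\tau).\qedhere
\]
\end{proof}

\section{Optimality of the Rate}

The following lower bound applies in particular to the data $(u_0,u_1,\ep\bar\rho,\ep\bar\sigma)$ with $\bar\rho,\bar\sigma$ continuous and positive. It also shows that bounded corrections of $u_0$ and $u_1$, in the sense of (A1'), cannot improve the rate.

\begin{theorem}\label{thm:sharp}
Let $c\in C^\infty(\R)$ be nonconstant. There exist $u_0,u_1\in C_c^\infty(\R)$ and $T>0$ such that the conservative solution $u$ of \eqref{nvw} has the following property. Let $\xi_0^\ep\in\D$ be absolutely continuous, and assume that on every compact interval, uniformly in $\ep$,
\begin{itemize}
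\item[(A1')] $R_0^\ep$, $S_0^\ep$, $\rho_0^\ep$, and $\sigma_0^\ep$ are bounded,
\item[(A2')] $|\rho_0^\ep|/\ep$ and $|\sigma_0^\ep|/\ep$ are bounded below by a positive constant.
\end{itemize}
Then there is $b>0$ such that, for all small $\ep$ and $2\le r\le\infty$,
\[
\sup_{0\le\tau\le T}\|u^\ep(\tau)-u(\tau)\|_{L^r(\R)}\ge b\,\ep^{1+\frac2r},\qquad \sup_{0\le\tau\le T}\|u_x^\ep(\tau)-u_x(\tau)\|_{L^2(\R)}\ge b.
\]
\end{theorem}

\begin{proof}
Replacing $u$ by $-u$ and $c(u)$ by $c(-u)$ if necessary, we may pick $u^*$ with $c'(u^*)>0$.

\textbf{Step 1.} We construct a smooth solution whose energy collapses to a point. Let $\alpha(X)=e^{1/X}$ for $X<0$ and $\alpha(X)=0$ for $X\ge0$. Prescribe $Z(0,0)=(0,0,u^*,0)$ and
\[
Z_X(X,0)=\big(\tfrac12c(U)\alpha^2,\ \tfrac12c^2(U)\alpha^2,\ \alpha,\ 1\big),\qquad Z_Y(0,Y)=\big(-1/c(u^*),\,1,\,0,\,0\big).
\]
By Picard iteration, this Goursat problem for \eqref{lag} has a smooth solution near the origin.

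The identities in \eqref{rel} hold with $p=q=0$. Indeed, $v=x_X-c(U)t_X$ and $w=x_Y+c(U)t_Y$ satisfy $v_Y=w_X=h(U)(U_Yv+U_Xw)$ with zero data. Similarly, $\zeta=2x_XJ_X-c^2(U)U_X^2$ satisfies $\zeta_Y=2h(U)U_Y\zeta$ with zero data, and the remaining identity is symmetric.

Choose $L>0$ so small that $J_X$, $x_Y$, and $h(U)$ are positive on $\Omega=[-L,L]\times[0,L]$. At a zero of $U_X$ we have $x_X=0$, and hence $U_{XY}=h(U)c(U)^{-2}x_YJ_X>0$. As $U_X(X,0)\ge0$, it follows that $U_X$ and $x_X$ are positive on $\Omega$ except on the segment $[0,L]\times\{0\}$. On this segment $t=x=0$. Since $U_{XY}>0$ there,
\begin{equation}\label{ramp}
U_X\asymp Y,\qquad x_X\asymp Y^2,\qquad -t\asymp Y\qquad\text{on }[0,L]^2.
\end{equation}

Fix $0<T<\min\{-t(-L,0),-t(L,L)\}$. In $\Omega$, the set $\{t=-T\}$ is a smooth graph $Y=\chi(X)$ over an interval $[X_0,L]$, with $X_0<0$, $\chi(X_0)=0$, and $\chi'>0$. Along it $x_X$ and $x_Y$ are positive. So $u_0=U$, $R_0=c(U)U_X/x_X$, and $S_0=-c(U)U_Y/x_Y$ define smooth data on a compact $x$-interval. Extend $u_0$ and $u_1=\frac12(R_0+S_0)$ to functions in $C_c^\infty(\R)$.

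The function $Z(X,\chi(Y))+(T,0,0,0)$ solves \eqref{lag} on $[X_0,L]^2$. After a linear change of the labels, its diagonal values are of the form \eqref{diag} for a parametrization of these data. By Lemma~\ref{lem:stab} with $\delta=0$, it represents the conservative solution $u$.

\textbf{Step 2.} Let $s>0$ be small, and consider the solution $u$ at time $T-s$. By \eqref{ramp}, the level curve over $0\le X\le L$ lies at height $Y\asymp s$. By \eqref{rep}, it is mapped onto an interval $\I_s\subset[-1,1]$ of length $\asymp s^2$, on which $R\asymp1/s$, while $S$ is bounded. Hence
\begin{equation}\label{steep}
u_x(T-s,\cdot)\ge b_1/s\quad\text{on }\I_s,\qquad |\I_s|\ge b_1s^2.
\end{equation}

\textbf{Step 3.} Use the standard parametrization of $\xi_0^\ep$, and let $I=(y^\ep)^{-1}([-1-\kappa T,1+\kappa T])$. By (A1'), $|I|\le C$ and $(y^\ep)'\ge b$ on $I$. So $|p^\ep|,|q^\ep|\ge b\ep$ on $I$ by (A2'). By \eqref{rel}, \eqref{rep}, \eqref{speed}, and Lemma~\ref{lem:apriori},
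\[
|R^\ep|=\frac{2J^\ep_X|U^\ep_X|}{c(U^\ep)(U^\ep_X)^2+(p^\ep)^2}\le\frac{\sqrt\kappa\,J_X^\ep}{|p^\ep|}\le\frac C\ep
\]
for $0\le\tau\le T$ and a.e.\ $x\in[-1,1]$. The same bound holds for $S^\ep$, and so $|u^\ep_x|\le C_1/\ep$ there.

Take $s=b_1\ep/(C_1+1)$. By \eqref{steep}, the function $v=(u-u^\ep)(T-s)$ satisfies $v_x\ge1/\ep$ on an interval of length $\ell\ge b\ep^2$. Therefore $\|v_x\|_{L^2}^2\ge b$. Moreover, $|v|\ge\ell/(4\ep)$ on a subinterval of length $\ell/4$. Hence $\|v\|_{L^r}\ge\ep^{-1}(\ell/4)^{1+1/r}$, which is the asserted bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bressan and G. Chen, Lipschitz metrics for a class of nonlinear wave equations, \emph{Arch. Ration. Mech. Anal.} 226 (2017), 1303--1343.

\bibitem{BCZ} A. Bressan, G. Chen, and Q. Zhang, Unique conservative solutions to a variational wave equation, \emph{Arch. Ration. Mech. Anal.} 217 (2015), 1069--1101.

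\bibitem{BH} A. Bressan and T. Huang, Representation of dissipative solutions to a nonlinear variational wave equation, \emph{Commun. Math. Sci.} 14 (2016), 31--53.

\bibitem{BZZ} A. Bressan, P. Zhang, and Y. Zheng, Asymptotic variational wave equations, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 163--185.

\bibitem{BZ} A. Bressan and Y. Zheng, Conservative solutions to a nonlinear variational wave equation, \emph{Comm. Math. Phys.} 266 (2006), 471--497.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GG} S. T. Galtung and K. Grunert, Wave breaking for the nonlinear variational wave equation, arXiv:2502.19889.

\bibitem{GHZ} R. T. Glassey, J. K. Hunter, and Y. Zheng, Singularities of a variational wave equation, \emph{J. Differential Equations} 129 (1996), 49--78.

\bibitem{GGH} M. Grasmair, K. Grunert, and H. Holden, On the equivalence of Eulerian and Lagrangian variables for the two-component Camassa--Holm system, arXiv:1704.05289.

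\bibitem{GHR} K. Grunert, H. Holden, and X. Raynaud, Global solutions for the two-component Camassa--Holm system, \emph{Comm. Partial Differential Equations} 37 (2012), 2245--2271.

\bibitem{GR} K. Grunert and A. Reigstad, A regularized system for the nonlinear variational wave equation, arXiv:2008.13003.

\bibitem{HR} H. Holden and X. Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 871--964.

\bibitem{Sax} R. A. Saxton, Dynamic instability of the liquid crystal director, \emph{Contemp. Math.} 100 (1989), 325--330.

\bibitem{Tar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, 1979, 136--212.

\bibitem{ZZ} P. Zhang and Y. Zheng, On oscillations of an asymptotic equation of a nonlinear variational wave equation, \emph{Asymptot. Anal.} 18 (1998), 307--327.

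\end{thebibliography}

\end{document}
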